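# Smooth invariant tori of the Euler equations in every dimension, with prescribed Fourier modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every linear flow on a torus of finite or countably infinite dimension embeds in the $C^\infty$ dynamics of the incompressible Euler equations on $\mathbb T^d$, for every $d\ge2$. Moreover, any finite number of spatial Fourier modes of the embedding can be prescribed exactly, as trigonometric polynomials in the angles. It follows that quasi-periodic initial data with any given frequency vector are dense in every negative Sobolev norm when $d\ge3$. When $d\ge4$, the invariant tori themselves are dense, in these norms, among all continuous tori. We also construct smooth compactly supported steady flows on $\mathbb R^d$ for all $d\ge 2$, and compactly supported invariant tori for all $d\ne3$. This settles both problems left open by Enciso, Peralta-Salas and Torres de Lizaur.

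## 1. Introduction

We study the Euler equations
$$\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0 \tag{E}$$
on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ or on $\mathbb R^d$, with $d\ge2$.

Let $N\in\{1,2,\dots,\infty\}$ and $\nu\in\mathbb R^N$. Here $\mathbb R^\infty$ is the set of all real sequences, and $\mathbb T^\infty$ has the product topology.

A **$\nu$-family** is a continuous map $U$ from $\mathbb T^N$ to the space of $C^\infty$ vector fields such that, for every $\theta$,
$$u(t,x)=U(\theta+\nu t,x)$$
is a $C^\infty$ solution of (E) for all $t\in\mathbb R$, with $C^\infty$ pressure. If $N<\infty$, we also require $U$ to be smooth in $(\theta,x)$.

A **$\nu$-torus** is a $\nu$-family that is injective and, if $N<\infty$, an immersion. It is **non-symmetric** if no $U(\theta)$ is invariant under a one-parameter group of translations. The solutions on a $\nu$-torus are quasi-periodic if $N<\infty$ and almost periodic if $N=\infty$. Each is dense in the torus when the $\nu_j$ are rationally independent.

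### Previous results

Crouseilles and Faou [CF] constructed quasi-periodic solutions on $\mathbb T^2$. Enciso, Peralta-Salas and Torres de Lizaur [EPT, Theorem 1.1] constructed non-symmetric $\nu$-tori on $\mathbb T^d$ for $N<\infty$, when $d=3$ or $d$ is even. For $d=2$ they also proved that stream functions of quasi-periodic data are dense in $L^q$, with frequency vectors that are small multiples of a given $\nu$. They left two problems open:

1. Treat odd $d\ge5$, where smooth compactly supported steady flows were not known to exist.
2. Prove a density theorem for $d\ge3$.

Franzoi and Montalto [FM] later obtained infinite-dimensional tori of finite spatial regularity, again for $d=3$ or $d$ even.

Smooth compactly supported steady flows on $\mathbb R^3$ are due to Gavrilov [G]; see also [CLV] and the recent construction [EF] for $d=2,3$. Compactly supported rotating solutions on $\mathbb R^2$ appear in [EFR]. Much more general dynamics can be embedded in (E) on curved manifolds of high dimension that depend on the dynamics [T]. On flat tori, $h$-principles are known for weak solutions [DS].

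### New results

Let $X$ be the space of smooth divergence-free fields of zero mean on $\mathbb T^d$, and let $X^s$ be its closure in $H^s$. Let $P_K$ be the projection onto the Fourier modes $|k|\le K$.

A **target** is a real trigonometric polynomial $V(\theta,x)$, in $x$ and finitely many of the angles $\theta_j$, with $V(\theta,\cdot)\in X$ for all $\theta$. It need not satisfy any evolution equation.

**Theorem 1.** *Let $d\ge2$, $1\le N\le\infty$ and $\nu\in\mathbb R^N$, and let $V$ be a target. Put $\sigma=0$ if $d\ge4$, or if $d=3$ and $V$ does not depend on $\theta$. Put $\sigma=1$ otherwise. There is a constant $C=C(d,\nu,V)$ such that for every $K\ge1$ there is a non-symmetric $\nu$-torus $U_K:\mathbb T^N\to X$ with*
$$P_KU_K(\theta)=P_KV(\theta),\qquad \|U_K(\theta)\|_{L^\infty}\le CK^\sigma\qquad\text{for all }\theta\in\mathbb T^N.$$

The case $V=0$ already extends [EPT, Theorem 1.1] to every dimension. It also improves [FM] to $C^\infty$ regularity, every dimension, and arbitrary frequency sequences, including unbounded ones.

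General targets give density theorems. For a divergence-free distribution $u$ of zero mean, define its potential by
$$\Psi[u]_{ab}=\Delta^{-1}(\partial_bu_a-\partial_au_b),\qquad\text{so that}\qquad u_a=\sum_b\partial_b\Psi[u]_{ab}.$$
This is the stream function when $d=2$ and the vector potential when $d=3$.

**Theorem 2.** *Fix $1\le N\le\infty$ and $\nu\in\mathbb R^N$.*

*(a) Let $d\ge3$, and let $\mathcal D$ be the set of initial data $U(0)$ of non-symmetric $\nu$-tori in $X$. Then $\mathcal D$ is dense in $X^{-s}$ for every $s>0$, and weakly dense in $X^0$. If $\Psi[u_0]\in L^q$ with $1\le q\le\infty$, there are $u_n\in\mathcal D$ with $\Psi[u_n]\to\Psi[u_0]$ in $L^q$, strongly if $q<\infty$ and weak-$*$ if $q=\infty$. The same statements hold for the set of steady solutions in $X$.*

*(b) Let $s>0$ if $d\ge4$, and $s>1$ if $d=2,3$. Every continuous map $\mathbb T^N\to X^{-s}$ is a uniform limit of non-symmetric $\nu$-tori. Every continuous path $[0,T]\to X^{-s}$ is a uniform limit of smooth time-periodic solutions of* (E).

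Part (a) solves problem 2, without rescaling $\nu$. Part (b) is an $h$-principle for global smooth solutions. For $d\ge4$ its range $s>0$ is optimal, since a uniform $L^2$ limit of smooth solutions has constant energy.

**Theorem 3.** *(a) For every $d\ge2$ there is a nonzero steady solution of* (E) *with $u,p\in C_c^\infty(\mathbb R^d)$.*

*(b) Let $d\ge2$, $d\ne3$. For every $1\le N\le\infty$, every $\nu\in\mathbb R^N$ and every ball $B\subset\mathbb R^d$, there is a $\nu$-torus on $\mathbb R^d$ whose velocities and pressures are supported in $B$.*

Part (a) is new for odd $d\ge5$, where it was conjectured in [EPT]. In part (b), the case $d=2$, $N<\infty$ also follows by placing rotating solutions from [EFR] side by side.

I do not know whether Theorem 3(b) holds for $d=3$, or whether one can always take $\sigma=0$ for $d=2,3$. For $d=2$, the density theorem of [EPT] uses a stronger topology than Theorem 2(b), but concerns only the initial time.

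### Methods

We borrow four devices: localization by the pressure [G], transport by a locally constant shear [CF, EPT], placing a vortex inside a rigid rotation [EFR], and disjoint pipe ("Mikado") flows [DS].

There are two main new ideas. The first is to take the product of Gavrilov's flow with a rotation, and then localize a second time. The second is to give each space-time Fourier mode of the target its own family of thin channels, in which it is carried at its own phase velocity.

## 2. Compactly supported flows

Since $u\cdot\nabla u=\operatorname{div}(u\otimes u)$, a finite sum of solutions with disjoint velocity supports is a solution, and the pressures add. Steady solutions remain steady under isometries, dilations and multiplication by real constants.

For $\omega\in\mathbb R$, an **$\omega$-circle** is an $\omega$-torus $W$ with $N=1$ whose pressure has the form $\Pi(\theta+\omega t,x)$ with $\Pi$ smooth. The $C^j$ norms of $W$ and $\Pi$ are taken in $(\theta,x)$.

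**Lemma 4.** *On $\mathbb T^d$ or $\mathbb R^d$, let $W_1,W_2,\dots$ be $N$ circles, with frequencies $\nu_j$ and pressures $\Pi_j$. Suppose that the $W_j$ are supported in pairwise disjoint open sets $O_j$ and that*
$$\|W_j\|_{C^j}+\|\Pi_j\|_{C^j}\le2^{-j}(1+|\nu_j|)^{-j}. \tag{1}$$
*Then $W(\theta)=\sum_jW_j(\theta_j)$ is a $\nu$-torus, and $|W|\le1$.*

*Proof.* By (1), the series $\sum_jW_j(\theta_j+\nu_jt,x)$ and $\sum_j\Pi_j(\theta_j+\nu_jt,x)$ converge with all $(t,x)$-derivatives, uniformly in $(\theta,t,x)$. Their partial sums solve (E), so $W$ is a $\nu$-family. The restriction of $W(\theta)$ to $O_j$ is $W_j(\theta_j)$. Hence $W$ is injective, and it is an immersion if $N<\infty$. ∎

We will recognize embedded circles by the following test. Suppose that $W(\theta)=W_*+g(\theta)$ with $W_*$ independent of $\theta\in\mathbb T$, and that for some smooth complex function $\Phi$,
$$\int|g(\theta,x)|^2\,\Phi(x)\,dx=Ae^{i\theta},\qquad A\ne0. \tag{2}$$
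Then $g$, and hence $W$, is injective with nowhere vanishing $\theta$-derivative.

### Gavrilov's flow

The only nontrivial result we quote is [G, Lemma 4 and §3]. It gives an axisymmetric steady solution $(u,p)$, smooth on a neighbourhood of a circle $\mathcal C\subset\mathbb R^3$ with $\mathcal C$ removed. This solution has positive azimuthal velocity and satisfies $u\cdot\nabla p=0$. The pressure is smooth across $\mathcal C$, vanishes on $\mathcal C$ and is positive nearby.

As in [G], take $\varepsilon$ small and $0\le h\in C_c^\infty((\varepsilon,2\varepsilon))$, normalized by $\int h^2=1$. Put $v=h(p)u$ and $q=-\int_p^\infty h^2$, extended by zero. Move the origin to a point of $\mathcal C$. Then $v,q\in C_c^\infty(\mathbb R^3)$ and
$$\begin{gathered}\operatorname{div}v=0,\qquad v\cdot\nabla v=-\nabla q,\qquad v\cdot\nabla q=0,\\ -1\le q\le0,\qquad (v,q)=(0,-1)\ \text{near }0.\end{gathered}\tag{3}$$
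The angular momentum $\int z\times v\,dz$ is nonzero, because the azimuthal velocity is nonnegative and not identically zero. It does not depend on the origin, because $\int v=0$.

### Proof of Theorem 3(a)

The case $d=3$ is Gavrilov's theorem. For $d\ne3$, write
$$x=(z,y)\in\mathbb R^e\times\mathbb C^m=\mathbb R^d,\qquad e\in\{0,3\},\quad m\ge1.$$
If $e=3$, let $(v,q)$ be as in (3). If $e=0$, put $v=0$ and $q=-1$. Define
$$Lx=(0,iy),\qquad S(x)=q(z)+\tfrac12|y|^2.$$
The set $\{S<0\}$ is bounded, because on it $q(z)<0$ and $|y|^2<2$.

The fields $(v,0)$ and $Lx$ are divergence-free, and both annihilate $S$. Hence, for any smooth functions $a,b$, the field $u=a(S)(v,0)+b(S)Lx$ satisfies
$$\operatorname{div}u=0,\qquad u\cdot\nabla u=-\big(a(S)^2\nabla q,\ b(S)^2y\big). \tag{4}$$

Fix a smooth $f\ge0$ with $f=1$ on $(-\infty,-\frac34]$ and $f=0$ on $[-\frac12,\infty)$. Put $F(s)=-\int_s^\infty f^2$. By (4), the field
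$$R(x)=f(S(x))\,(v(z),iy)$$
satisfies $R\cdot\nabla R=-f(S)^2\nabla S=-\nabla F(S)$. Both $R$ and $F(S)$ are smooth and compactly supported. Finally, $R=Lx$ near the origin, so $R\not\equiv0$. ∎

### Proof of Theorem 3(b)

*Step 1: a vortex in a rotating background.* For $\Omega\in\mathbb R$ and $\tau>0$, put
$$b=\operatorname{sgn}(\Omega)\sqrt{\Omega^2+\tau^2f^2}-\Omega\quad\text{if }\Omega\ne0,\qquad b=\tau f\quad\text{if }\Omega=0.$$
Then $b$ is smooth, has the same zeros as $f$, and satisfies $(b+\Omega)^2=\Omega^2+\tau^2f^2$. Define
$$w=\tau f(S)(v,0)+b(S)Lx,\qquad p_w=\tau^2F(S).$$
Apply (4) to $\Omega Lx+w$ and subtract $(\Omega Lx)\cdot\nabla(\Omega Lx)=-\Omega^2(0,y)$. This gives
$$(\Omega Lx)\cdot\nabla w+\Omega Lw+w\cdot\nabla w=-\nabla p_w,\qquad\operatorname{div}w=0. \tag{5}$$

The field $w$ is nonzero, and $|w|$ is invariant under $y\mapsto e^{i\alpha}y$. The pair $(w,p_w)$ is supported in $\{S\le-\frac12\}$. For fixed $\Omega$ it tends to zero in $C^\infty$ as $\tau\to0$. Equation (5) is invariant under the rescaling $(w,p_w)\mapsto(\delta w(\cdot/\delta),\delta^2p_w(\cdot/\delta))$, so the support can be made as small as we wish, independently of $\tau$.

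*Step 2: small circles.* We claim that every ball supports, for every $\omega\in\mathbb R$ and every $j$, an $\omega$-circle whose velocity and pressure are arbitrarily small in $C^j$.

We may assume the ball is centred at $0$. For small $\kappa$, the steady flow $R_1=\kappa R(\cdot/\kappa)$ and its pressure $p_1$ are supported in the ball. Moreover, $R_1=Lx$ on $\{|x|<2\rho\}$ for some $\rho>0$.

Take an integer $n\ge1$ and put $\Omega=\omega/n$. For $r\in\mathbb Z/n\mathbb Z$, let $c_r(\theta)$ be the point with $y_1=\rho e^{i(\theta+2\pi r)/n}$ and all other coordinates zero. Take $(w,p_w)$ from Step 1, supported in a ball about $0$ of radius less than $\rho$, so small that its $n$ translates by the $c_r(\theta)$ are disjoint. Set
$$W=\Omega R_1+\sum_rw(x-c_r(\theta)),\qquad \Pi=\Omega^2p_1+\sum_rp_w(x-c_r(\theta)).$$
Both are $2\pi$-periodic in $\theta$.

Replace $\theta$ by $\theta+\omega t$, so that $\dot c_r=\Omega Lc_r$, and write $w_r=w(x-c_r)$. The field $\Omega R_1$ is steady and equals $\Omega Lx$ near $\operatorname{supp}w_r$. The terms of $\partial_tW+W\cdot\nabla W$ that involve $w_r$ are therefore
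$$\big(\Omega L(x-c_r)\big)\cdot\nabla w_r+\Omega Lw_r+w_r\cdot\nabla w_r.$$
By (5) they equal $-\nabla p_w(x-c_r)$. So (E) holds.

The rotation invariance of $|w|$ gives $\int|w|^2y_1^k\,dx=0$ for $k\ge1$. By the binomial theorem,
$$\int\Big|\sum_rw(x-c_r(\theta))\Big|^2y_1^n\,dx=n\rho^n\|w\|_{L^2}^2\,e^{i\theta}.$$
This is (2), so $W$ is an $\omega$-circle. To make $W$ and $\Pi$ small in $C^j$, first take $n$ large, then fix the size of the support of $w$, and then take $\tau$ small.

*Step 3.* Choose $N$ disjoint balls in a compact subset of $B$, and apply Step 2 and Lemma 4. ∎

## 3. Invariant tori in a thin channel

From now on we work on $\mathbb T^d$. The next lemma is the mechanism of [CF, EPT].

**Lemma 5.** *Let $\eta\in\mathbb Z^d$ and $c\in\mathbb R$, and let $(g,p_g)$ be a smooth steady solution. Let $\chi$ be smooth, with $\eta\cdot\nabla\chi=0$ and $\chi=1$ near $\operatorname{supp}g$. Then*
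$$u=c\chi(x)\eta+g(x-ct\eta),\qquad p=p_g(x-ct\eta)$$
*solve* (E).

*Proof.* Put $G=g(x-ct\eta)$. Since $\chi$ is invariant along $\eta$, we have $\chi=1$ near $\operatorname{supp}G$ for all $t$. Thus $\operatorname{div}u=0$, $(\chi\eta)\cdot\nabla\chi=0$, $G\cdot\nabla\chi=0$ and $c\chi\eta\cdot\nabla G=-\partial_tG$. The only remaining term is $G\cdot\nabla G=-\nabla p$. ∎

A *subtorus* $\Gamma\subset\mathbb T^d$ is the image of a subspace spanned by integer vectors. If $\Gamma\ne\mathbb T^d$, then $\Gamma$-invariant functions are functions on the positive-dimensional torus $\mathbb T^d/\Gamma$. So every nonempty $\Gamma$-invariant open set $O$ has the following two properties.

- It contains infinitely many disjoint nonempty invariant open sets, all lying in one compact subset of $O$.
- There is an invariant $\chi\in C_c^\infty(O)$ of zero mean that equals $1$ on a nonempty invariant open set $O'$. We call $(\chi,O')$ a **carrier** in $O$.

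For a primitive vector $\eta\in\mathbb Z^d$, let $\Gamma_0$ be the image of $\mathbb R\eta$.

**Lemma 6.** *Let $O$ be a nonempty $\Gamma_0$-invariant open set. For every $1\le N\le\infty$ and $\nu\in\mathbb R^N$ there is a $\nu$-torus $W:\mathbb T^N\to X$, supported in a compact subset of $O$, with $|W|\le2$. Moreover, on some small ball $B\subset O$, every $W(\theta)$ equals one fixed nonzero field that is compactly supported in $B$.*

*Proof.* By Theorem 3(a) and scaling, every small ball of $\mathbb T^d$ supports a nonzero steady solution. Such a solution has zero mean, being a compactly supported divergence-free field in a Euclidean ball.

Choose disjoint nonempty invariant open sets $O_0,O_1,\dots$ in a compact subset of $O$. Let $W_0\ne0$ be a steady solution with $|W_0|\le1$, compactly supported in a small ball $B\subset O_0$. Choose $\mu\in\mathbb Z^d$ with $\mu\cdot\eta=1$.

Fix $j\ge1$, a carrier $(\chi,O')$ in $O_j$, a point $z\in O'$ and an integer $n\ge1$. The points $z+2\pi r\eta/n$, for $r\in\mathbb Z/n\mathbb Z$, are distinct because $\eta$ is primitive. Take a ball in $O'$ about $z$ so small that its translates to these points are disjoint and $\operatorname{Re}e^{in\mu\cdot(x-z)}>0$ on it. Let $h\ne0$ be a steady solution supported in this ball. For $\tau>0$ put
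$$g(\theta,x)=\tau\sum_{r\in\mathbb Z/n\mathbb Z}h\Big(x-\frac{\theta+2\pi r}{n}\eta\Big),\qquad W_j(\theta)=\frac{\nu_j}{n}\chi\eta+g(\theta).$$

The map $W_j$ is $2\pi$-periodic and takes values in $X$. By Lemma 5 it is a $\nu_j$-family. Also,
$$\int|g(\theta,x)|^2e^{in\mu\cdot x}\,dx=e^{i\theta}\,n\tau^2\int|h|^2e^{in\mu\cdot x}\,dx,$$
and the last integral is nonzero by the choice of the ball. By (2), $W_j$ is a $\nu_j$-circle.

To achieve (1), first take $n$ large, then fix $h$, and then take $\tau$ small. By Lemma 4, $W=W_0+\sum_{j\ge1}W_j(\theta_j)$ has the required properties. ∎

## 4. Proof of Theorem 1

Write the target as a finite sum
$$V=\sum_{j=1}^JV_j,\qquad V_j=\operatorname{Re}\big(a_je^{i(k_j\cdot x+l_j\cdot\theta)}\big).$$
Here $k_j\in\mathbb Z^d\setminus\{0\}$, $a_j\in\mathbb C^d$, $k_j\cdot a_j=0$, and $l_j$ is an integer vector with finitely many nonzero entries. If $V$ does not depend on $\theta$, take all $l_j=0$.

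Choose a primitive $\eta\in\mathbb Z^d$ with $k_j\cdot\eta\ne0$ for all $j$, and put
$$c_j=-\frac{l_j\cdot\nu}{k_j\cdot\eta}.$$
Then every mode travels in the same direction $\eta$, each at its own speed:
$$V_j(\theta+\nu t,x)=V_j(\theta,x-c_jt\eta). \tag{6}$$

**Proposition 7.** *There are a nonempty $\Gamma_0$-invariant open set $O_0$, a constant $C$ and an integer $\lambda_0\ge1$ with the following property. For each positive multiple $\lambda$ of $\lambda_0$ there is a $\nu$-family $Z_\lambda$ such that, for all $\theta$:*

1. *$Z_\lambda(\theta,x)=0$ whenever $\lambda x\in O_0$;*
2. *$Z_\lambda(\theta)$ and $V(\theta)$ have the same Fourier coefficients for $|k|<\lambda/2$;*
3. *$\|Z_\lambda(\theta)\|_{L^\infty}\le C\lambda^\sigma$.*

*If $V$ does not depend on $\theta$, then $Z_\lambda$ is a steady solution.*

*Proof.* If $V=0$, take $Z_\lambda=0$ and $O_0=\mathbb T^d$. Otherwise we always take $\lambda_0>2\max_j|k_j|$.

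**Case $\sigma=0$.** Expand each $a_j$ in a basis of $k_j^\perp$ made of integer vectors. After relabelling, we may assume that
$$V_j=\alpha_j\cos(k_j\cdot x+l_j\cdot\theta+\beta_j)\,\xi_j,\qquad \xi_j\in\mathbb Z^d\setminus\{0\},\quad k_j\cdot\xi_j=0,$$
with $\alpha_j,\beta_j$ real. For $j\ge1$, let $\Gamma_j$ be the image of $\operatorname{span}(\eta,\xi_j)$ if $d\ge4$, and the image of $\mathbb R\xi_j$ if $d=3$.

For $0\le i<j\le J$, the subtorus $\Gamma_i+\Gamma_j$ is proper. Indeed, if $d\ge4$, all the $\Gamma_j$ share the direction $\eta$, so the sum has dimension at most $3$. If $d=3$, it has dimension at most $2$.

Proper subtori have measure zero. We can therefore choose $z_0,\dots,z_J$ successively so that $z_j-z_i\notin\Gamma_i+\Gamma_j$ for $i<j$. The compact sets $z_j+\Gamma_j$ are then pairwise disjoint, so they have pairwise disjoint $\Gamma_j$-invariant open neighbourhoods $O_j$.

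For $j\ge1$, choose a $\Gamma_j$-invariant carrier $(\chi_j,O_j')$ in $O_j$, and a $\Gamma_j$-invariant $\varphi_j\in C_c^\infty(O_j')$ of mean $1$. Define
$$Z_\lambda(\theta,x)=\sum_{j=1}^J\Big[c_j\chi_j(\lambda x)\eta+\varphi_j(\lambda x)V_j(\theta,x)\Big]. \tag{7}$$
The $j$th summand is supported in $\{\lambda x\in O_j\}$. So the summands have disjoint supports, and properties 1 and 3 hold.

For fixed $\theta$, the field $g(x)=\varphi_j(\lambda x)V_j(\theta,x)$ is parallel to $\xi_j$ and invariant along $\xi_j$. It is thus a steady solution with zero pressure. If $V$ does not depend on $\theta$, then all $c_j=0$ and (7) is steady. This covers $d=3$. If $d\ge4$, then $\varphi_j$ and $\chi_j$ are also invariant along $\eta$, and (6) gives
$$g(x-c_jt\eta)=\varphi_j(\lambda x)V_j(\theta+\nu t,x).$$
By Lemma 5, each summand of (7) is a $\nu$-family, and hence so is $Z_\lambda$.

Finally,
$$Z_\lambda-V=\sum_j\Big[c_j\chi_j(\lambda x)\eta+\big(\varphi_j(\lambda x)-1\big)V_j\Big].$$
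Since $\chi_j$ and $\varphi_j-1$ have zero mean, only the wave vectors $\lambda n$ and $\lambda n\pm k_j$ with $n\in\mathbb Z^d\setminus\{0\}$ occur. All have length greater than $\lambda/2$. This proves property 2.

**Case $\sigma=1$.** Here $d\in\{2,3\}$, and we replace the pipes by lattices of vortices.

*Choice of vortices.* For a divergence-free $h\in C_c^\infty(\mathbb R^d;\mathbb R^d)$, put
$$\widetilde h(\zeta)=(2\pi)^{-d}\int h(x)e^{-i\zeta\cdot x}\,dx,\qquad M_h=(2\pi)^{-d}\int h(x)\,x^{\mathsf T}\,dx.$$
Then
$$\zeta\cdot\widetilde h(\zeta)=0,\qquad\widetilde h(\zeta)=-iM_h\zeta+O(|\zeta|^2). \tag{8}$$
In particular, $M_h\zeta\perp\zeta$ for all $\zeta$.

Let $h_0$ be the flow $R$ of §2 if $d=2$, and Gavrilov's flow $v$ if $d=3$. Its angular momentum is nonzero, so $M_{h_0}\zeta_0\ne0$ for some $\zeta_0$.

Given nonzero orthogonal vectors $k$ and $\xi$, choose an orthogonal matrix $Q$ with $Q\zeta_0\parallel k$ and $QM_{h_0}\zeta_0\parallel\xi$. The steady flow $h(x)=Qh_0(Q^{-1}x/\delta)$ has $M_h=\delta^{d+1}QM_{h_0}Q^{-1}$. So $M_hk$ is a nonzero multiple of $\xi$, and the support of $h$ is as small as we wish.

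Choose pairwise disjoint nonempty $\Gamma_0$-invariant open sets $O_0$ and $O_{jr}$, for $1\le j\le J$ and $1\le r\le d-1$. Choose carriers $(\chi_{jr},O_{jr}')$ in $O_{jr}$, and points $z_{jr}\in\mathbb R^d$ that project into $O_{jr}'$. By the previous paragraph, there are steady flows $h_{jr}$, supported in the unit ball, such that

- $z_{jr}+\operatorname{supp}h_{jr}$ projects into $O_{jr}'$;
- the vectors $M_{h_{jr}}k_j$, for $1\le r\le d-1$, form a basis of $k_j^\perp$.

By (8), the vectors $\lambda\widetilde h_{jr}(k_j/\lambda)$ lie in the complexification of $k_j^\perp$ and converge to a basis of it as $\lambda\to\infty$. So for all large $\lambda$ there are $\gamma_{jr}\in\mathbb C$ with
$$a_j=\sum_r\gamma_{jr}\,\widetilde h_{jr}(k_j/\lambda),\qquad|\gamma_{jr}|\le C\lambda. \tag{9}$$
Take $\lambda_0$ large enough for (9) to hold for $\lambda\ge\lambda_0$, and divisible by every $k_j\cdot\eta$.

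*The lattices.* Fix $(j,r)$ and drop these indices. Put $x_n=(z+2\pi n)/\lambda$ and
$$g(x)=\sum_{n\in\mathbb Z^d}\operatorname{Re}\big(\gamma e^{ik\cdot x_n}\big)\,h\big(\lambda(x-x_n)\big).$$
The summands are steady solutions with disjoint supports, and $g$ is $2\pi\mathbb Z^d$-periodic. Thus $g$ is a steady solution on $\mathbb T^d$. It is supported in $\{\lambda x\in O'\}$ and satisfies $|g|\le C\lambda$.

Since $k\cdot\eta$ divides $\lambda$, translation by $2\pi\eta/(k\cdot\eta)$ permutes the points $x_n$. It also preserves $e^{ik\cdot x}$, so it preserves $g$. Therefore
$$Z_{jr}(\theta,x)=c\,\chi(\lambda x)\eta+g\Big(x+\frac{l\cdot\theta}{k\cdot\eta}\,\eta\Big)$$
is well defined for $\theta\in\mathbb T^N$. By Lemma 5 it is a $\nu$-family, and it is steady if $l=0$. It is supported in $\{\lambda x\in O_{jr}\}$. Hence $Z_\lambda=\sum_{j,r}Z_{jr}$ is a $\nu$-family with properties 1 and 3.

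*The low modes.* The Fourier coefficient of $g$ at $\kappa\in\mathbb Z^d$ is
$$\widehat g(\kappa)=\lambda^{-d}\,\widetilde h(\kappa/\lambda)\sum_{n\in\mathbb Z^d/\lambda\mathbb Z^d}\operatorname{Re}\big(\gamma e^{ik\cdot x_n}\big)e^{-i\kappa\cdot x_n}.$$
The sum vanishes unless $\kappa\equiv\pm k\pmod\lambda$. For $|\kappa|<\lambda/2$ this forces $\kappa=\pm k$. The sum equals $\lambda^d\gamma/2$ at $\kappa=k$, and $\lambda^d\bar\gamma/2$ at $\kappa=-k$. Also, $\chi(\lambda x)$ has no modes with $|\kappa|<\lambda$.

Thus the part of $Z_{jr}$ with $|\kappa|<\lambda/2$ is
$$\operatorname{Re}\Big(\gamma_{jr}\,\widetilde h_{jr}(k_j/\lambda)\,e^{i(k_j\cdot x+l_j\cdot\theta)}\Big).$$
Summing over $j,r$ and using (9) gives property 2. ∎

**End of the proof of Theorem 1.** Let $\lambda$ be the least multiple of $\lambda_0$ greater than $2K$, so that $\lambda\le(2+\lambda_0)K$. Let $W$ be a $(\nu/\lambda)$-torus in $O_0$, given by Lemma 6. Set
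$$U_K(\theta,x)=Z_\lambda(\theta,x)+W(\theta,\lambda x).$$

Equation (E) is invariant under $u(t,x)\mapsto u(\lambda t,\lambda x)$, so the second term is a $\nu$-family. By property 1, its support is disjoint from that of $Z_\lambda$. Hence $U_K$ is a $\nu$-family.

The second term is bounded by $2$, and its wave vectors lie in $\lambda\mathbb Z^d\setminus\{0\}$. Properties 2 and 3 therefore give $P_KU_K=P_KV$ and $|U_K|\le CK^\sigma$. In particular, $U_K(\theta)$ has zero mean.

On $\{\lambda x\in O_0\}$ we have $U_K(\theta,x)=W(\theta,\lambda x)$. So $U_K$ is injective, and it is an immersion if $N<\infty$.

Finally, by the last assertion of Lemma 6, the restriction of $U_K(\theta)$ to some small ball is nonzero and compactly supported in that ball. Such a field cannot be constant along all lines of a fixed direction. So $U_K$ is non-symmetric. ∎

## 5. Proof of Theorem 2

Since $P_K(U_K-V)=0$, Theorem 1 gives, for $s\ge0$,
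$$\sup_\theta\|U_K(\theta)-V(\theta)\|_{H^{-s}}\le K^{-s}\sup_\theta\|U_K(\theta)-V(\theta)\|_{L^2}\le C'K^{\sigma-s}. \tag{10}$$

**(a)** Let $V\in X$ be a trigonometric polynomial, regarded as a target independent of $\theta$. Then $\sigma=0$. The errors $E_K=U_K(0)-V$ are bounded in $L^\infty$ and satisfy $P_KE_K=0$. So they tend to zero weakly in $L^2$ and, by (10), strongly in $H^{-s}$ for every $s>0$. Trigonometric polynomials are dense in $X^0$ and in $X^{-s}$, which proves the first two assertions.

The operator $\Psi$ is convolution with a kernel $G\in L^1(\mathbb T^d)$, whose entries are first derivatives of the Green function. Choose trigonometric polynomials $G_K$, with wave vectors of length at most $K$, such that $G_K\to G$ in $L^1$. Since $G_K*E_K=0$,
$$\|\Psi[E_K]\|_{L^\infty}\le C\|G-G_K\|_{L^1}\|E_K\|_{L^\infty}\longrightarrow0.$$

Now suppose $\Psi[u_0]\in L^q$, and let $V^{(n)}\in X$ be the Fejér means of $u_0$. Then $\Psi[V^{(n)}]$ are the Fejér means of $\Psi[u_0]$, and they converge to it in the stated sense. By the last estimate, we can choose $u_n\in\mathcal D$ with $\|\Psi[u_n-V^{(n)}]\|_{L^\infty}\le1/n$. This proves the third assertion.

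For steady solutions, repeat the argument with the steady flows $Z_\lambda$ of Proposition 7 in place of $U_K(0)$.

**(b)** Targets are dense in $C(\mathbb T^N;X^{-s})$. Indeed, a continuous map is a uniform limit of maps that depend on finitely many angles. The projections $P_K$ converge to the identity uniformly on the compact image of such a map. Taking Fejér means in the angles then produces targets. Since $s>\sigma$, estimate (10) proves the first assertion.

A continuous path on $[0,T]$ extends to an even $2T$-periodic path. The second assertion therefore follows from the first, applied with $N=1$ and $\nu=\pi/T$. ∎
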